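\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\oP}{\mathbb P}
\newcommand{\oQ}{\mathbb Q}
\newcommand{\oS}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\se}{\subseteq}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\E}{\mathrm E}

\title{A Strong Cardinal Suffices to Make\\ Every Coseparable Group Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
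We show that if a $(\gk+3)$-strong cardinal $\gk$ is consistent, then it is
consistent that every coseparable abelian group is free. Mekler and Shelah
obtained this conclusion from a supercompact cardinal. In our model the
continuum is $\aleph_2$, and weak CH can be made to hold or to fail. The
hypothesis actually used is of the level $o(\gk)=\gk^{++}+\gk^+$, while an
inner model with a proper class of cardinals $\mu$ satisfying
$o(\mu)\geq\mu^{++}$ is necessary.
\end{abstract}

\section{Introduction}

All groups in this paper are abelian. A group $A$ is {\em coseparable} if its
countable subgroups are free and $\ext(A,\Z)$ is torsion-free. Chase
constructed a non-free coseparable group from CH (see \cite[Chapter XII]{EM}).
So the question whether coseparable groups are free, unlike Whitehead's
problem, has a negative answer in $L$. Mekler and Shelah \cite{MS} proved that
a positive answer is consistent relative to a supercompact cardinal. They
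obtained it together with weak CH ($2^{\aleph_0}<2^{\aleph_1}$) and, in another
model, with $2^{\aleph_0}=\aleph_2$. Shelah and Str\"ungmann \cite{SS}, again
from a supercompact cardinal, went on to compute the ranks of $\ext(A,\Z)$ for
all torsion-free $A$. In these models large groups are handled by reflecting
their non-freeness to small subgroups.

Mekler and Shelah also found the obstruction which makes large cardinals
necessary. Their principle $*(\gl,\aleph_0)$ says that there are $\gl^+$
countably infinite subsets of $\gl$, any $\gl$ of which can be made pairwise
disjoint by deleting finite sets. If $\gl$ is a strong limit cardinal of
cofinality $\omega$, $2^\gl=\gl^+$ and $*(\gl,\aleph_0)$ holds, then there is a
non-free coseparable group \cite[Theorem 12]{MS}. So at every such $\gl$ one
must give up either $*(\gl,\aleph_0)$ or the singular cardinal hypothesis.
Reflection does the former, which is expensive because $*(\gl,\aleph_0)$
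follows from $\square_\gl$. Here we do the latter, and no reflection principle
is used.

Our hypothesis is the following.
\begin{quote}
$\E(\gk)$: there is a sequence $(E_\ell:\ell<\gk^+)$ of
$(\gk,\gk^{++})$-extenders such that the ultrapower of the universe by $E_\ell$
is closed under $\gk$-sequences, includes $H(\gk^{++})$, and has
$(E_m:m<\ell)$ as an element.
\end{quote}
In terms of Mitchell order this is the level $o(\gk)=\gk^{++}+\gk^+$. Under
GCH it holds whenever $\gk$ is $(\gk+3)$-strong, since then, by Solovay's
well-known argument, each subset of $\gk^{++}$ lies in an ultrapower of this
kind. From GCH and $\E(\gk)$ we will build a model in which every coseparable
group is free. Thus the consistency strength of that statement is below one
strong cardinal. Known core model results give a lower bound which is also at
the level of Mitchell order $\gk^{++}$ (Proposition~\ref{lower}). We do not
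determine the exact strength between these two bounds.

The idea of altering a generic homomorphism at a coordinate on which its
lifting does not depend comes from \cite{MS}, as does the division into cases
in Theorem~\ref{regular}. The pattern of our model, a club of former large
cardinals with Cohen forcing in the gaps, goes back to Foreman and Woodin
\cite{FW}, and Merimovich \cite{Me2} used extender sequences like ours to
enlarge the powers along such a club. In place of Radin forcing we use a
decreasing sequence of iterated ultrapowers, in the manner of Bukovsk\'y
\cite{Bu2} and Dehornoy \cite{De}. The device of overwriting a generic function
on the range of an embedding is Woodin's (see \cite{Cu}); its use in such
iterations is due to Merimovich \cite{Me1} and Hayut \cite{Ha}. The main new
difficulty is a group of cardinality $\mu^+$ with a dense subgroup of
cardinality $\mu$, where $\mu$ is a strong limit of cofinality $\omega$.

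We will work with one prime $p$ at a time. The $p$-primary part
$\ext_p(A,\Z)$ of $\ext(A,\Z)$ vanishes exactly when each homomorphism
$A\to\Z/p\Z$ has a {\em lifting}, that is, is the reduction of a homomorphism
$A\to\Z$. Let $p^\omega A=\bigcap_n p^nA$, and call $A$ {\em $p$-reduced} if it
is torsion-free and $p^\omega A=0$. A {\em counterexample} (for $p$) is a
non-free $p$-reduced group $A$ with $\ext_p(A,\Z)=0$.

\begin{proposition}\label{reduction}
\begin{enumerate}
\item If there is no counterexample for $p$, then every coseparable group is
free, and a torsion-free group $A$ satisfies $\ext_p(A,\Z)=0$ if and only if it
is the direct sum of a free group and a $p$-divisible group.
\item If $A$ is a counterexample of least cardinality $\gl$, then $\gl$ is
regular and uncountable, and all subgroups of $A$ of cardinality less than
$\gl$ are free.
\end{enumerate}
\end{proposition}

\begin{proof}
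Coseparable groups are $p$-reduced. If $A$ is torsion-free, then $p^\omega A$
is pure and $p$-divisible, and is killed by every homomorphism to $\Z$ or
$\Z/p\Z$. This gives (1). Homomorphisms to $\Z/p\Z$ extend from pure subgroups,
so the smaller subgroups of a least counterexample are free. By Stein's lemma a
countable torsion-free group is the direct sum of a free group and a group $B$
with no non-zero homomorphism to $\Z$. If $\ext_p(B,\Z)=0$ then $B=pB$, so
there is no countable counterexample. Finally $\gl$ is regular by the singular
compactness theorem \cite{Sh}.
\end{proof}

\section{Proofs}

Let $A$ be $p$-reduced. A {\em basis} of $A$ will mean a set $I\se A$ of
representatives for a basis of $A/pA$. Each $x\in A$ has a unique $p$-adic
expansion $\sum p^nx_n$, where each {\em digit} $x_n$ is a finite combination
of elements of $I$ with coefficients in $\{0,\dots,p-1\}$. This embeds $A$ in
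$\Z_p^I$, where $\Z_p$ is the ring of $p$-adic integers. Let $s_n(x)$ be the
finite set of elements of $I$ occurring in $x_0,\dots,x_{n-1}$, and let
$\supp(x)=\bigcup_n s_n(x)$. For $J\se I$ let $A_J=\{x:\supp(x)\se J\}$. This
is a pure subgroup with basis $J$, and $A/A_J$ is $p$-reduced. A function
$f\colon I\to\Z$ extends additively to digits, and we put
$f[x]=\sum p^nf(x_n)\in\Z_p$. If $f$ is the restriction of a homomorphism
$A\to\Z$, then $f[x]$ is the value of that homomorphism at $x$.

The theorem will follow from two principles. Both say that the lifting of a
suitable homomorphism can be made to depend continuously on small changes in
that homomorphism. We identify sets with their characteristic functions. A
{\em family of changes} on a set $K$ is a non-empty family $\Sigma$ of
countable subsets of $K$ which is closed under subsets and finite
modifications. Let $\cI$ be an ideal on $K$ containing the finite sets. A
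family $(f_\sigma:\sigma\in\Sigma)$ of functions with a common domain is
{\em $\cI$-continuous} if for each finite $s\se K$ and each $y$ in the domain
there is $d\in\cI$ such that
\[
f_{s\sd\sigma}(y)=f_s(y)\quad\text{for all $\sigma\in\Sigma$ disjoint from $d$.}
\]
We then say that $d$ {\em protects} $(s,y)$.

\begin{quote}
$\Delta(\rho,\gl)$: Suppose $p$ is a prime, $A$ is torsion-free and
$\ext_p(A,\Z)=0$. Suppose $(h_e:e\in K)$ are homomorphisms $A\to\Z/p\Z$, only
finitely many of which are non-zero at any given element. Let $\Sigma$ be a
family of changes on $K$, consisting of finite sets if $\rho=\aleph_0$, and let
$|A|,|K|,|\Sigma|\leq\gl$. Then there are $c\se K$, $d_0\in[K]^{<\rho}$ and a
$[K]^{<\rho}$-continuous family of functions $f_\sigma\colon A\to\Z$ such that
$f_\sigma$ is a lifting of $\sum_{e\in c\sd\sigma}h_e$ whenever
$\sigma\in\Sigma$ is disjoint from $d_0$.
\end{quote}

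The second principle refers to a continuous increasing sequence $(\gk_\eta)$ of
uncountable cardinals. For a limit ordinal $\gamma$ let
$K_\gamma=\{(\eta,e):\eta<\gamma,\ e<\gk_{\eta+1}\}$, and call $\eta$ the
{\em level} of $(\eta,e)$. A subset of $K_\gamma$ is a {\em slalom} if it has
at most $\gk_\eta$ points on each level $\eta$. It is {\em thin} if it has only
finitely many points below each level $\eta<\gamma$.

\begin{quote}
$\Delta^*(\gamma)$: Suppose $p$ is a prime, $A$ is $p$-reduced with basis
$I\se K_\gamma$, $|A|=\gk_\gamma^+$ and $\ext_p(A,\Z)=0$. Let $\Sigma$ consist
of the thin subsets of $I$ which are contained, up to a finite set, in the
support of an element of $A$. Then there are $c\se I$, a slalom $d_0\se I$ and
a family of functions $f_\sigma\colon I\to\Z$, continuous for the ideal of
slaloms, with the following property. For each $x\in A$ there is $\beta<\gamma$
such that, whenever $\sigma\in\Sigma$ is a subset of $\supp(x)\setminus d_0$
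with no points below level $\beta$, we have $f_\sigma[x]\in\Z$ and
$f_\sigma\equiv c\sd\sigma\pmod p$ on $\supp(x)$.
\end{quote}

All of the set theory is contained in the following lemma, which is proved in
Section~3.

\begin{lemma}\label{main}
Assume GCH and $\E(\gk)$. In some generic extension there is a transitive set
model $W$ of ZFC, together with a continuous increasing sequence
$(\gk_\eta:\eta<\Omega)$ of its cardinals, which is cofinal in its ordinals and
whose proper initial segments belong to $W$, such that the following hold
in~$W$.
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_2<\gk_0$, and $2^{\aleph_1}$ is whichever of
$\aleph_2$ and $\aleph_3$ we prescribe.
\item If $\eta$ is not a limit then $\gk_\eta$ is regular. If $\gamma$ is a
limit, there is an injective function $b$ on a final segment of $\gamma$ with
$b(\eta)<\gk_\eta$ for all $\eta$ in its domain.
\item $\Delta(\aleph_0,\aleph_1)$ and $\Delta(\aleph_2,\gk_0)$ hold, and so do
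$\Delta(\gk_\eta^+,\gk_\eta^+)$ and $\Delta(\gk_\eta^{++},\gk_{\eta+1})$ for
all $\eta$.
\item $\Delta^*(\gamma)$ holds whenever $\cf(\gamma)=\omega$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm}
Suppose that ZFC $+$ GCH $+$ $\exists\gk\,\E(\gk)$ is consistent; a consistent
$(\gk+3)$-strong cardinal is enough for this. Then the following statements are
jointly consistent with ZFC $+$ $2^{\aleph_0}=\aleph_2$ and with either of
$2^{\aleph_0}=2^{\aleph_1}$ and $2^{\aleph_0}<2^{\aleph_1}$.
\begin{enumerate}
\item Every coseparable group is free.
\item For every prime $p$ and torsion-free group $A$, $\ext_p(A,\Z)=0$ if and
only if $A$ is the direct sum of a free group and a $p$-divisible group.
\end{enumerate}
\end{theorem}

To derive the theorem we need one computation. Given a function $d$ from the
finite subsets of $I$ to subsets of $I$, an {\em escape} of $x$ from $d$ is a
set $\{e_k:k<\omega\}$ such that
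$e_k\in s_{n_k+1}(x)\setminus d(s_{n_k}(x))$ for some $n_0<n_1<\cdots$.

\begin{proposition}\label{escape}
Let $A$ be $p$-reduced with basis $I$, let $(f_\sigma:\sigma\in\Sigma)$ be an
$\cI$-continuous family of functions $I\to\Z$, where $\Sigma$ is a family of
changes on $I$, and let $c\se I$ and $d_0\in\cI$. There is
$d\colon[I]^{<\omega}\to\cI$ with the following property. If $Y$ is an escape
of $x$ from $d$, then $Y$ is infinite and disjoint from $d_0$, and
$\sigma\mapsto f_\sigma[x]$ is injective on the set of those $\sigma\in\Sigma$
for which $\sigma\se Y$ and $f_\sigma\equiv c\sd\sigma\pmod p$ on $\supp(x)$.
\end{proposition}

\begin{proof}
Choose a set protecting each pair $(s',e)$. Let $d(s)$ be the union of $s$,
$d_0$ and the chosen sets for $s'\se s$ and $e\in s$. Then $d$ is monotone, and
in an escape $e_k$ first occurs in the digit $x_{n_k}$.

Let $\sigma\neq\sigma'$ be as in the statement, let $k$ be least with
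$e_k\in\sigma\sd\sigma'$, and put $n=n_k$ and $s=s_n(x)$. Then
$\sigma\cap s=\sigma'\cap s$, and $e_l\notin d(s)$ for $l\geq k$. Hence
$f_\sigma$ and $f_{\sigma'}$ both agree with $f_{\sigma\cap s}$ on $s$. Among
the points occurring in $x_n$, the sets $\sigma$ and $\sigma'$ differ only at
$e_k$, so $f_\sigma(x_n)\not\equiv f_{\sigma'}(x_n)\pmod p$. Therefore
$f_\sigma[x]-f_{\sigma'}[x]$ is not divisible by $p^{n+1}$.
\end{proof}

The first principle leaves only one kind of least counterexample.

\begin{theorem}\label{regular}
Let $\gl$ be the least cardinality of a counterexample for $p$. Assume
$\Delta(\rho,\gl)$, where $\rho\leq\gl$ is regular and either $\rho=\aleph_0$
or $2^{\aleph_0}\leq\gl$. Then $\rho=\gl=\mu^+$ for some $\mu$ of cofinality
$\omega$. Moreover there is a counterexample $A$ of cardinality $\gl$ with a
basis $I$ of cardinality $\mu$ such that $|A_J|\leq\mu$ whenever $|J|<\mu$.
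\end{theorem}

\begin{proof}
Let $A$ be a counterexample of cardinality $\gl$ with basis $I$, and let $\mu$
be the least cardinality of a set $J$ with $|A_J|=\gl$. If $\mu<\gl$ then such
an $A_J$ is not free, and we replace $A$ by it. So in any case $|I|=\mu$, and
$|A_J|<\gl$ whenever $|J|<\mu$.

Apply $\Delta(\rho,\gl)$ with $K=I$, letting $h_e(x)$ be the coefficient of $e$
in $x_0$. For $\Sigma$ take the finite sets if $\rho=\aleph_0$, and otherwise
the sets contained in a support up to a finite set. Let $d$ be given by
Proposition~\ref{escape}. No $x$ has an escape $Y$ from $d$, for the values
$f_\sigma(x)$, with $\sigma\se Y$ in $\Sigma$, would be distinct integers. If
$\rho>\aleph_0$ there are uncountably many such $\sigma$, and if
$\rho=\aleph_0$ a finite set protects $(\emptyset,x)$.

Call $J$ {\em closed} if $d(s)\se J$ for all finite $s\se J$. If $J$ is closed
and does not include $\supp(x)$, then the first digit $x_n$ involving a point
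outside $J$ involves a point outside $d(s_n(x))$. As there are no escapes, we
get:
\begin{quote}
$(*)$ If the union of a chain of closed sets includes $\supp(x)$, then so does
some member of the chain.
\end{quote}

Suppose first that $\mu=\gl$, and identify $I$ with $\gl$. The closed ordinals
form a club $C$, and by $(*)$ the chain $(A_\delta:\delta\in C)$ is continuous.
Its members are free and its union $A$ is not. So there is a stationary
$S\se C$ such that for each $\delta\in S$ there is $\delta'>\delta$ with
$A_{\delta'}/A_\delta$ not free. We can assume that the intervals
$[\delta,\delta')$ are pairwise disjoint. By the minimality of $\gl$, some
homomorphism $A_{\delta'}/A_\delta\to\Z/p\Z$ has no lifting. Let
$h'_\delta\colon A\to\Z/p\Z$ have the same values on $[\delta,\delta')$ and
vanish on the rest of $I$. Apply $\Delta(\rho,\gl)$ again, now to
$(h'_\delta:\delta\in S)$ and the finite subsets of $S$, obtaining $d'_0$ and
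$(f'_\sigma)$. Choose $\delta\in S$ such that $d_0'\se\delta$ and each
$(\emptyset,e)$ with $e<\delta$ is protected by a subset of $\delta$. Then
$f'_{\{\delta\}}-f'_\emptyset$ is a lifting of $\pm h'_\delta$ which vanishes
on $\delta$, and hence on $A_\delta$. This contradicts the choice of
$h'_\delta$.

So $\mu<\gl$. Every pure subgroup $B$ of cardinality less than $\gl$ is free of
rank $\dim B/pB\leq\mu$. Therefore $\mu$ is infinite and $\gl=\mu^+$. Since
supports are countable, $\cf(\mu)=\omega$. It remains to rule out
$\rho\leq\mu$.

If $\rho\leq\mu$ and $\mu$ is uncountable, then $\rho<\mu$. So $I$ is the union
of a countable chain of closed sets $J_k$ of cardinality less than $\mu$. By
$(*)$, $A=\bigcup_kA_{J_k}$, which has cardinality at most $\mu$, a
contradiction. If $\rho=\mu=\aleph_0$, then a single finite set
$s\supseteq d_0$ protects $(\emptyset,x)$ for uncountably many $x$. Hence
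$B=\bigcap_{e\notin s}\ker(f_{\{e\}}-f_\emptyset)$ is an uncountable pure
subgroup. Each $h_e$ with $e\notin s$ vanishes on $B$, so $B/pB$ is finite. But
$B$ has a countable pure subgroup of infinite rank, and that subgroup is free.
This is again a contradiction.
\end{proof}

The remaining case is the one in which the construction of
\cite[Theorem 12]{MS} takes place.

\begin{theorem}\label{singular}
Suppose $\cf(\gamma)=\omega$, $\Delta^*(\gamma)$ holds, and $b$ is as in
Lemma~\ref{main}(2). Put $\mu=\gk_\gamma$. Let $A$ be a $p$-reduced group of
cardinality $\mu^+$ with a basis $I$ of cardinality $\mu$ such that
$|A_J|\leq\mu$ whenever $|J|<\mu$. Then $\ext_p(A,\Z)\neq0$.
\end{theorem}

\begin{proof}
Call $\iota\colon I\to\gamma$ a {\em grading} if each $\eta$ has at most
$\gk_{\eta+1}$ preimages. Gradings exist, and each one lets us regard $I$ as a
subset of $K_\gamma$ with $\iota$ giving the levels. Let $\iota(x,n)$ be the
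largest level of a point of $s_n(x)$. Say that $x$ is {\em unbounded} if
$\sup_n\iota(x,n)=\gamma$. At most $\gk_\eta$ points lie below level $\eta$, so
all but $\mu$ elements of $A$ are unbounded.

We claim that some grading has the following property: for every slalom $Z$
there is an unbounded $x$ such that, for infinitely many $n$, the set
$s_n(x)\setminus Z$ has a point on level $\iota(x,n)$.

Suppose not. Given a grading $\iota$, let $Z$ witness the failure. For each
$\eta>0$ in the domain of $b$, index the points of $Z$ on level $\eta$ by
distinct ordinals $\alpha<\gk_\eta$. Move the point with index $\alpha$ to the
least level $\beta$ such that $\alpha,b(\eta)<\gk_{\beta+1}$. Then
$\beta<\eta$, and since $b$ is injective, level $\beta$ receives at most
$\gk_{\beta+1}$ points. We obtain a grading $\iota'\leq\iota$ such that every
$\iota$-unbounded $x$ has $\iota'(x,n)<\iota(x,n)$ for all large $n$. Repeat
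this $\omega_1$ times, taking pointwise minima at limit stages. These minima are
gradings, since each of their levels is covered by countably many earlier
versions of that level. Some $x$ is unbounded for all $\omega_1$ gradings. Then
for some $n$ the ordinal $\iota(x,n)$ drops infinitely often and never rises,
which is absurd. This proves the claim.

Fix a grading as in the claim, and suppose $\ext_p(A,\Z)=0$. Apply
$\Delta^*(\gamma)$ and let $d$ be given by Proposition~\ref{escape}. By closing
off each level in $\omega$ steps we find a slalom $Z$ such that, whenever a
finite $s\se I$ consists of points below level $\eta$ and points of $Z$ on
level $\eta$, all points of $d(s)$ on level $\eta$ lie in $Z$. Take $x$ as in
the claim for this $Z$. For cofinally many $\eta$ there is $n$ such that
$\iota(x,n)=\eta$ and $s_n(x)\setminus Z$ meets level $\eta$. For such an
$\eta$, let $x_m$ be the first digit involving a point $e\notin Z$ of level
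$\eta$. By the choice of $Z$, $e\notin d(s_m(x))$.

So $x$ has a thin escape $Y$ from $d$, and we may take $Y$ above the level
$\beta$ which $\Delta^*(\gamma)$ provides for $x$. By
Proposition~\ref{escape}, the $f_\sigma[x]$ for $\sigma\se Y$ are uncountably
many distinct integers. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Work in the model $W$ of Lemma~\ref{main}. By Proposition~\ref{reduction} it is
enough to show that there is no counterexample for any $p$. Otherwise let $\gl$
be the least cardinality of one. It is regular and uncountable. By (2) and
Fodor's lemma, $\gk_\gamma$ is singular for limit $\gamma$. So $\gl=\aleph_1$,
or $\aleph_2\leq\gl\leq\gk_0$, or for some $\eta$ we have $\gl=\gk_\eta^+$ or
$\gk_\eta^{++}\leq\gl\leq\gk_{\eta+1}$. By (1) and (3),
Theorem~\ref{regular} applies with $\rho$ equal to $\aleph_0$, $\aleph_2$,
$\gk_\eta^+$ or $\gk_\eta^{++}$ respectively. Its conclusion is possible only
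if $\gl=\gk_\gamma^+$ and $\cf(\gamma)=\omega$. The counterexample it provides
then contradicts Theorem~\ref{singular}.
\end{proof}

Our hypothesis cannot be lowered very far. This follows by putting together
known results.

\begin{proposition}\label{lower}
If every coseparable group is free, then some inner model has a proper class of
cardinals $\mu$ with $o(\mu)\geq\mu^{++}$.
\end{proposition}

\begin{proof}
If there is an inner model with a strong cardinal, we get such a model by
iterating a measure on that cardinal through the ordinals. Otherwise let
$\mathcal K$ be the core model, and let $\gl$ be any strong limit cardinal of
cofinality $\omega$. The model $\mathcal K$ computes $\gl^+$ correctly
\cite{MSS} and satisfies $\square_\gl$ \cite{SZ}. So $\square_\gl$ holds, and
hence so does $*(\gl,\aleph_0)$ (see \cite{CFM}). By \cite[Theorem 12]{MS},
$2^\gl\geq\gl^{++}$. Gitik and Mitchell \cite{GM} show that in this case, in
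$\mathcal K$, either $o(\gl)\geq\gl^{++}$ or for each $n$ the set
$\{\mu:o(\mu)\geq\mu^{+n}\}$ is cofinal in $\gl$. As $\gl$ was arbitrary,
$\mathcal K$ is as required.
\end{proof}

\section{Liftings may be continuous}

In this section we prove Lemma~\ref{main}. The $\gk_\eta$ will be the critical
points of an iterated ultrapower. At stage $\eta$ we use a fresh part of a
generic function $G$ to add two things. One is a left inverse of the embedding
on $\gk_\eta^{++}$; these inverses make the singular cardinal hypothesis fail.
The other is a large family of subsets of $\gk_{\eta+1}$, which will supply the
sets $c$. The values of $G$ used for these subsets are instructions for
computing bits, and only the bits are recorded. This will let us change any
countable set of bits, and no others, by a small change in $G$.

We use two general facts. Here $\rho$ is regular and uncountable, and
$\rho$-closed means closed under descending sequences of length less than
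$\rho$.

\smallskip\noindent
{\em Easton's lemma} (see \cite{Cu}). If $\oS$ is $\rho$-c.c.\ and $\oQ$ is
$\rho$-closed, then $\oS$ remains $\rho$-c.c.\ after forcing with $\oQ$, any
generic filters for the two are mutually generic, and $\oQ$ adds no sequences
of length less than $\rho$ to the extension by $\oS$.

\smallskip\noindent
{\em Bukovsk\'y's theorem} (\cite{Bu1}, see also \cite{FFS}). Let $P$ be an
inner model of ZFC and $D$ a set of ordinals. Then $P[D]$ is a $\rho$-c.c.\
generic extension of $P$ if and only if, for every function $f\in P[D]$ from an
ordinal to the ordinals, there is $F\in P$ such that $f(\alpha)\in F(\alpha)$
and $|F(\alpha)|^P<\rho$ for all $\alpha$.

\smallskip
In particular, being a $\rho$-c.c.\ extension passes to intermediate models. The
Boolean algebra for $P[D]$ can be taken to be generated by the values of the
statements ``$\alpha\in D$''. By the chain condition, each of its elements is
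then the value of a propositional formula of size less than $\rho$ in these
statements.

\subsection*{The iteration}

Start with a model $V_0$ of GCH and $\E(\gk)$, and obtain $V$ by adding
$\aleph_2$ Cohen reals. The extenders lift, so $\E(\gk)$ holds in $V$, and
$2^\mu=\mu^+$ for uncountable $\mu$. Write $i_\ell$ for the ultrapower
embedding by $E_\ell$. We use the symbols $E_\ell$ and $i_\ell$, and later
$\Lambda_\xi$ and $\oQ$, also for the counterparts of these objects in the
iterates of $V$.

Define a linear iteration $(M_\eta,j_{\beta\eta})$ with $M_0=V$ and direct
limits at limit stages. Let $\gk_\eta=j_{0\eta}(\gk)$, and compute $\gk_\eta^+$
and $\gk_\eta^{++}$ in $M_\eta$. At stage $\eta$ put
\[
\ell_{\beta\eta}=j_{\beta\eta}(\ell_\beta)\quad(\beta<\eta),\qquad
\ell_\eta=\sup\{\ell_{\beta\eta}+1:\beta<\eta\}.
\]
If $\ell_\eta<\gk_\eta^+$, let $M_{\eta+1}$ be the ultrapower of $M_\eta$ by
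its extender $E_{\ell_\eta}$. Otherwise stop and put $\Omega=\eta$.

As usual, the models are well-founded, the iteration from $\eta$ on is
definable in $M_\eta$, and $(\gk_\eta)$ is continuous and increasing. The
$H(\gk_\eta^{++})$ of $M_\eta$ is included in all later models. For
$\beta\leq\eta$, each element of $M_\eta$ has the form $j_{\beta\eta}(g)(a)$,
where $g\in M_\beta$ is a function on $\gk_\beta$ and $a<\gk_\eta$. Hence
$j_{\beta\eta}$ maps $\gk_\beta^+$ and $\gk_\beta^{++}$ cofinally into
$\gk_\eta^+$ and $\gk_\eta^{++}$. Note also that $\ell_{\beta\eta}$ increases
strictly with $\beta$.

\begin{lemma}\label{iteration}
Let $\gamma$ be a limit stage at which the iteration does not stop, and let
$\phi\colon\ell_\gamma\to\gk_\gamma$ be an injection in $M_\gamma$.
\begin{enumerate}
\item The function $b(\eta)=\phi(\ell_{\eta\gamma})$ is injective, and
$b(\eta)<\gk_\eta$ for all large $\eta<\gamma$.
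\item There are arbitrarily large $\eta<\gamma$ such that
$M_\eta\models\cf(\gamma)\leq\gk_\eta$.
\end{enumerate}
Furthermore $\Omega$ exists, and $M_\eta\models\cf(\Omega)=\gk_\eta^+$ for all
$\eta<\Omega$.
\end{lemma}

\begin{proof}
Once $\phi\in\ran j_{\eta\gamma}$, we have
$b(\eta)\in\gk_\gamma\cap\ran j_{\eta\gamma}=\gk_\eta$. This gives (1). For
(2), take a large $\beta<\gamma$. If $\gamma$ has cofinality $\omega$ in
$M_\beta$, we are done. If not, Fodor's lemma in $M_\beta$ gives
$\eta\in[\beta,\gamma)$ such that
$\{\alpha\in[\eta,\gamma):b(\alpha)<\gk_\eta\}$ is cofinal in $\gamma$. This
set belongs to $M_\eta$ and has cardinality at most $\gk_\eta$ there.

By induction, $\gk_\eta^{++}$ has cardinality $\gk^{++}$ in $V$ for
$\eta<\gk^{+3}$. So (2) cannot hold for $\gamma=\gk^{+3}$, and the iteration
stops. Clearly $\Omega$ is a limit. The increasing sequence
$(\ell_{\beta\Omega}:\eta\leq\beta<\Omega)$ and the set
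$j_{\eta\Omega}[\gk_\eta^+]$ are both cofinal in $\gk_\Omega^+$, which gives the
last assertion.
\end{proof}

\subsection*{The generic objects}

Work in $V$. A {\em step} is a triple of functions $u\colon\gk\to\gk^+$,
$v\colon\gk\to\gk^{++}$ and $w\colon\gk\times\gk\to\gk$. A {\em code} is an
ordinal below $\gk$ followed by finitely many steps. A {\em test} is a
countable set of pairs $(t,B)$, where $t$ is a code and $B\se\gk$. For
$\xi\leq\gk^{++}$, consider the tests in which each function $v$ has range
included in $\xi$. Let $\Lambda_\xi$ be the group of finite sets of these
tests, with symmetric difference as addition. If $\xi<\gk^{++}$ then
$|\Lambda_\xi|=\gk^+$. Any $\gk$ elements of $\Lambda_{\gk^{++}}$ lie in a
single $\Lambda_\xi$ with $\xi<\gk^{++}$.

For $\ell<\gk^+$, the {\em slice} $\ell$ consists of two kinds of coordinates:
\begin{itemize}
\item pairs $(\ell,\zeta)$ with $\zeta<i_\ell(\gk^{++})$, which take values in
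$\gk^{++}$;
\item quadruples $(\ell,\xi,\zeta,e)$ with $\xi\leq\gk^{++}$,
$\zeta<i_\ell(\gk^{++})$ and $e<i_\ell(\gk)$, which take values in
$\Lambda_\xi$.
\end{itemize}
Quadruples with $\xi<\gk^{++}$ are {\em narrow}, and all other coordinates are
{\em wide}. Let $\oQ$ be the poset of assignments of values to at most $\gk$
narrow and at most $\gk^+$ wide coordinates. Its narrow part is $\gk^+$-closed
and $\gk^{++}$-c.c. Its wide part is $\gk^{++}$-closed. Its antichains have
cardinality at most $\gk^{++}$. We write $\rest\ell$ for restriction to the
slices below $\ell$.

Let $\Fn(X,2,\rho)$ be the poset of partial functions $X\to2$ of cardinality
less than $\rho$. Let $\oP'$ be trivial if we want $2^{\aleph_1}=\aleph_2$, and
let it be $\Fn(\omega_3,2,\aleph_1)^{V_0}$ if we want $2^{\aleph_1}=\aleph_3$.
Put $\oP_0=\Fn(\gk^+\times\gk,2,\aleph_2)\times\oP'$. Let $D_0\times G$ be
generic over $V$ for $\oP_0\times\oQ$. From now on we work in $V[D_0][G]$. The
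poset $\oP'$ is $\aleph_2$-c.c.\ in $V$, and $\oP_0$ is $\aleph_3$-c.c. By
Easton's lemma, applied first in $V_0$ and then in $V$, all countable sequences
of ordinals lie in $V$, and all subsets of $\omega_1$ lie in the extension of
$V$ by $\oP'$.

We regard $G$ as a total function on the coordinates. Since $\oQ$ is
$\gk^+$-closed, the image of the generic filter under $j_{0\eta}$ generates an
$M_\eta$-generic $G_\eta$, and the embeddings lift. Explicitly, if
$g\in M_\beta$ maps $\gk_\beta$ to coordinates, then
\begin{equation}\label{push}
G_\eta\bigl(j_{\beta\eta}(g)(a)\bigr)=j_{\beta\eta}(G_\beta\circ g)(a).
\end{equation}

Next we define commuting maps $T_{\beta\eta}\colon\gk_\eta^{++}\to\gk_\beta^{++}$
for $\beta<\eta<\Omega$ such that $T_{\beta\eta}\circ j_{\beta\eta}$ is the
identity. Let $T_{\eta,\eta+1}(\zeta)$ be $\xi$ if
$\zeta=j_{\eta,\eta+1}(\xi)$, and $G_\eta(\ell_\eta,\zeta)$ if $\zeta$ is not
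in the range of $j_{\eta,\eta+1}$. Let
$T_{\beta,\eta+1}=T_{\beta\eta}\circ T_{\eta,\eta+1}$. For limit $\gamma$ let
$T_{\beta\gamma}(j_{\eta\gamma}(\zeta))=T_{\beta\eta}(\zeta)$; this does not
depend on the choice of $\eta\in(\beta,\gamma)$.

These maps give a meaning to the codes of $M_\eta$. A step $(u,v,w)$ of
$M_\eta$ acts on $\gk_\eta$ as the partial function
\[
a\longmapsto w\bigl(a,T_{\beta\eta}(v(a))\bigr),
\quad\text{where $\beta<\eta$ and $u(a)=\ell_{\beta\eta}$.}
\]
It is undefined at $a$ if there is no such $\beta$. Let $\val_\eta(t)$ be the
result, if any, of applying the steps of the code $t$ in order to its initial
ordinal. A test {\em holds} at $\eta$ if it contains a pair $(t,B)$ with
$\val_\eta(t)\in B$. For a finite set $z$ of tests of $M_\eta$, let
$\pi_\eta(z)\in\Z/2\Z$ be the parity of the number of its members which hold at
$\eta$. The map $\pi_\eta$ is additive. Define
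\[
c_\eta(\xi,\zeta,e)=\pi_\eta\bigl(G_\eta(\ell_\eta,\xi,\zeta,e)\bigr)
\qquad(\xi\leq\gk_\eta^{++},\ \zeta<\gk_{\eta+1}^{++},\ e<\gk_{\eta+1}).
\]

For $0<\eta<\Omega$, let $D_\eta\se\gk_\eta^{++}$ be the canonical code, by
G\"odel pairing, of $D_0$, the $\gk_\alpha$ and $c_\alpha$ for $\alpha<\eta$,
and the $T_{\alpha\beta}$ and $\ell_{\alpha\beta}$ for $\alpha<\beta\leq\eta$.
Put
\[
N_\eta=M_\eta[G_\eta][D_\eta],\qquad
W=\bigcup_{\eta<\Omega}H(\gk_\eta^+)^{N_\eta}.
\]
The construction from stage $\eta$ on is definable in $N_\eta$. So the models
$N_\eta$ decrease as $\eta$ increases.

A {\em switch at $\beta$} is a function $r\in M_\beta$ from the pairs
$(\ell,e)$, where $\ell_\beta\leq\ell<\gk_\beta^+$ and $e<i_\ell(\gk_\beta)$,
to $\Lambda_{\gk_\beta^{++}}$, which in $M_\beta$ is non-zero at no more than
$\gk_\beta$ pairs. Its {\em effect} is the set
\[
\{(\eta,e)\in K_\Omega:\eta\geq\beta\text{ and }
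\pi_\eta(j_{\beta\eta}(r)(\ell_\eta,e))=1\}.
\]
This notion is definable in $N_\beta$. The test $\{(0,\gk_\beta)\}$ holds at
$\beta$, and $\ell_{\beta\eta}<\ell_\eta$ for $\eta>\beta$. So each finite
subset of level $\beta$ is the effect of a switch at $\beta$ with values in
$\Lambda_0$. The purpose of the codes is to extend this to countable sets.

\begin{lemma}\label{switch}
\begin{enumerate}
\item For each $a<\gk_\Omega$ there is a code $t\in V$ such that, for every
$\eta<\Omega$, $\val_\eta(j_{0\eta}(t))$ is equal to $a$ if $a<\gk_\eta$ and is
undefined otherwise.
\item Every countable $\sigma\se K_\Omega$ with no points below level $\beta$
is the effect of a switch at $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $a$. If $a<\gk$, no steps are needed. Otherwise let
$\gk_\beta\leq a<\gk_{\beta+1}$ and write $a=j_{\beta,\beta+1}(g)(\xi)$, where
$g\colon\gk_\beta\to\gk_\beta$ is in $M_\beta$ and $\xi<\gk_\beta^{++}$. There
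are $a'<\gk_\beta$ and a step $(u,v,w)\in V$ such that
\[
\ell_\beta=j_{0\beta}(u)(a'),\qquad\xi=j_{0\beta}(v)(a'),\qquad
g=j_{0\beta}(w)(a',\cdot).
\]
Append this step to a code for $a'$. If $\eta>\beta$, then
$j_{0\eta}(u)(a')=\ell_{\beta\eta}$ and $T_{\beta\eta}(j_{0\eta}(v)(a'))=\xi$,
so the value is $j_{\beta\eta}(g)(\xi)=a$. If $\eta\leq\beta$ and the value
were defined, we would have $a'<\gk_\eta$ and
$j_{0\eta}(u)(a')=\ell_{\alpha\eta}$ for some $\alpha<\eta$. Applying
$j_{\eta\beta}$ gives $\ell_\beta=\ell_{\alpha\beta}$, which is false.

(2) It is enough to find a switch $r$ at $0$, since we can then use the
appropriate restriction of $j_{0\beta}(r)$. Enumerate $\sigma$ as
$(\eta_k,e_k)$. Write $(\ell_{\eta_k},e_k)=j_{0\eta_k}(g_k)(a_k)$, where
$a_k<\gk_{\eta_k}$ and $g_k$ maps $\gk$ to pairs $(\ell,e)$ of the required
kind. Let $t_k$ be a code for $a_k$ as in (1). These countable sequences belong
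to $V$. For $z\in\bigcup_k\ran g_k$, let $r(z)$ consist of the single test
$\{(t_k,g_k^{-1}\{z\}):k<\omega\}$, and let $r$ be zero elsewhere.

By elementarity, $(\eta,e)$ lies in the effect of $r$ exactly when, for some
$k$, we have $a_k<\gk_\eta$ and $j_{0\eta}(g_k)(a_k)=(\ell_\eta,e)$. This holds
for the points of $\sigma$. Conversely it implies $\eta=\eta_k$, since
otherwise the embedding between these two stages would send one of
$\ell_\eta,\ell_{\eta_k}$ to the other. Then also $e=e_k$.
\end{proof}

\subsection*{The model}

We must show that the sets $D_\eta$ do not carry too much information. Let
$\ell<\gk_\eta^+$ and let $U$ be the ultrapower of $M_\eta$ by $E_\ell$. For
$m<\ell$, the model $U$ computes $i_m(\gk_\eta^{++})$ correctly and sees that
it has cardinality $\gk_\eta^{++}$. Since $U$ includes the $H(\gk_\eta^{++})$
of $M_\eta$, the poset $\oQ\rest\ell$ of $M_\eta$ belongs to $U$. So
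$G_\eta\rest\ell$ is generic over $U$.

\begin{lemma}\label{generic}
Let $\eta<\Omega$ and $\ell_\eta\leq\ell<\gk_\eta^+$. Let $U$ be either
$M_\eta$ or its ultrapower by $E_\ell$, and let $P=U[G_\eta\rest\ell]$. Then
$P[D_\eta]$ is a $\gk_\eta^+$-c.c.\ generic extension of $P$. If $\eta$ is not
a limit, it is a $\gk_\eta$-c.c.\ extension.
\end{lemma}

\begin{proof}
We use induction. At stage $0$ the poset $\oP_0$ belongs to $U$, and Easton's
lemma applies.

{\em From $\eta$ to $\eta+1$.} By the induction hypothesis with
$\ell=\ell_\eta$, the set $D_\eta$ is generic over
$M_{\eta+1}[G_\eta\rest\ell_\eta]$ for a $\gk_\eta^+$-c.c.\ algebra $\oS$. As
$\oS$ has $\gk_\eta^{++}$ generators, its cardinality is at most
$\gk_\eta^{++}$. Let $\oQ'$ be the poset of conditions on the slice $\ell_\eta$
of $M_\eta$ which belong to $M_{\eta+1}$ and satisfy the size restrictions
there. Let $G'$ be the slice $\ell_\eta$ of $G_\eta$, with the value at each
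pair $(\ell_\eta,\zeta)$ replaced by $T_{\eta,\eta+1}(\zeta)$.

We check that $(G_\eta\rest\ell_\eta)\times G'$ is generic over $M_{\eta+1}$
for $(\oQ\rest\ell_\eta)\times\oQ'$, where the first factor is that of
$M_\eta$. A maximal antichain in $M_{\eta+1}$ is supported by a set
$Z\in M_{\eta+1}$ of coordinates which has cardinality $\gk_\eta^{++}$ there.
The models $M_\eta$ and $M_{\eta+1}$ have the same conditions supported by $Z$,
because they have the same $H(\gk_\eta^{++})$. So the antichain is also maximal
among these conditions in $M_\eta$. Now any set of cardinality less than
$\gk_{\eta+1}$ in $M_{\eta+1}$ is included in $j_{\eta,\eta+1}(Z_0)$ for some
$Z_0$ of cardinality $\gk_\eta$ in $M_\eta$. Hence at most $\gk_\eta$
coordinates in $Z$ have been overwritten. Such a change is induced by an
automorphism in $M_\eta$, so the antichain is still met.

The poset $\oQ'$ is $\gk_\eta^+$-closed in $M_{\eta+1}[G_\eta\rest\ell_\eta]$.
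By Easton's lemma, $G'$ is generic over
$M_{\eta+1}[G_\eta\rest\ell_\eta][D_\eta]$, and
\begin{equation}\label{tilde}
\widetilde N_\eta=M_{\eta+1}[G_\eta\rest\ell_\eta][D_\eta][G']
\end{equation}
is an extension of $M_{\eta+1}$ by a poset whose antichains have cardinality at
most $\gk_\eta^{++}$. Let $U$ be one of the models in the statement for stage
$\eta+1$. It is closed under $\gk_{\eta+1}$-sequences in $M_{\eta+1}$, so this
poset belongs to $U$. So does the restriction of $j_{\eta,\eta+1}$ to
$\ell_\eta+1$. The set $D_{\eta+1}$ is computed from this restriction, $D_\eta$
and $G'$. So it lies in a $\gk_{\eta+1}$-c.c.\ extension of $U$, and by Easton's
lemma it lies in one of $P$.

{\em A limit stage $\gamma$.} We consider only $\eta\leq\gamma$ so large that
$\ell=j_{\eta\gamma}(\ell^\eta)$ for some $\ell^\eta$. For $\eta<\gamma$ we
have $\ell_\eta<\ell^\eta$. Let $U_\eta$ be $M_\eta$ or its ultrapower by
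$E_{\ell^\eta}$, according to the choice of $U$. Put
$P_\eta=U_\eta[G_\eta\rest\ell^\eta]$ and $R_\eta=P_\eta[D_\eta]$. The model
$U_\eta$ contains $(E_m:m<\ell^\eta)$ and is closed under $\gk_\eta$-sequences
in $M_\eta$. Therefore $j_{\eta,\eta+1}\colon U_\eta\to U_{\eta+1}$ is the
ultrapower by $E_{\ell_\eta}$ formed inside $U_\eta$. It follows that the
iteration of $U_\eta$ up to $U_\gamma$ is definable in $U_\eta$. By
(\ref{push}) its lift to $P_\eta$ is definable in $P_\eta$. Hence the
construction of $D_\gamma$ can be carried out in $R_\eta$, and
$R_\gamma\se R_\eta$.

We verify Bukovsk\'y's condition for a function $f\in R_\gamma$. For
$\eta<\gamma$ the partial function
$j_{\eta\gamma}^{-1}\circ f\circ j_{\eta\gamma}$ lies in $R_\eta$. By the
induction hypothesis it is covered by some $F_\eta\in P_\eta$ whose values have
cardinality at most $\gk_\eta$. Then
$f(\alpha)\in j_{\eta\gamma}(F_\eta)(\alpha)$ whenever $\alpha$ and $f(\alpha)$
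are in the range of $j_{\eta\gamma}$.

By Lemma~\ref{iteration}, choose $\beta<\gamma$ and a cofinal
$Y\se[\beta,\gamma)$ of cardinality at most $\gk_\beta$ in $U_\beta$. Choose
$(F_\eta:\eta\in Y)$ inside $R_\beta$. Each $j_{\eta\gamma}(F_\eta)$ belongs to
$j_{\beta\gamma}(B)$ for some $B$ of cardinality at most $\gk_\beta$ in
$P_\beta$. As $R_\beta$ is a $\gk_\beta^+$-c.c.\ extension of $P_\beta$, a
single such $B$ serves for all $\eta\in Y$. In $P_\gamma$, let $F(\alpha)$ be
the union of those values $F'(\alpha)$, for functions
$F'\in j_{\beta\gamma}(B)$, which have cardinality at most $\gk_\gamma$. Then
$|F(\alpha)|\leq\gk_\gamma$ and $f(\alpha)\in F(\alpha)$ for all $\alpha$.
\end{proof}

Take $U=M_\eta$ and $\ell=\ell_\eta$, and apply Easton's lemma once more. We
see that the slices of $G_\eta$ from $\ell_\eta$ on are generic over
$M_\eta[G_\eta\rest\ell_\eta][D_\eta]$, and that $N_\eta$ is a
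$\gk_\eta^+$-c.c.\ extension of $M_\eta[G_\eta]$. In particular $\gk_\eta^+$
and $\gk_\eta^{++}$ are regular in $N_\eta$. If $\eta$ is not a limit, the same
is true of $\gk_\eta$.

\begin{lemma}\label{model}
$W$ is a transitive model of ZFC. It belongs to every $N_\eta$, is closed under
countable sequences, and satisfies (1) and (2) of Lemma~\ref{main}. Every
subset of $\gk_\eta$ in $W$ has the form
$\{\alpha:D_\eta\models\varphi_\alpha\}$ for a sequence
$(\varphi_\alpha)\in M_\eta\cap W$ of infinitary propositional formulas.
\end{lemma}

\begin{proof}
By the chain condition, each subset of $\gk_\eta$ in $N_\eta$ has this form for
a sequence in $M_\eta[G_\eta]$ of formulas of size at most $\gk_\eta$. By the
closure of $\oQ$, the sequence lies in the $H(\gk_\eta^{++})$ of $M_\eta$, and
hence in all later $M_{\eta'}$. So $H_\eta=H(\gk_\eta^+)^{N_\eta}$ is computed
in the same way by all later $N_{\eta'}$. Counting formulas shows that
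$H_\eta\in H_{\eta+1}$. It follows that $W\in N_\eta$ for every $\eta$, and the
last assertion follows too. Note that $D_\eta\in W$, and that $\gk_\eta^+$ and
$\gk_\eta^{++}$ are the next two cardinals of $W$ after $\gk_\eta$.

Power Set, Separation and Choice are now clear. A function which is definable
over $W$ and has its domain in $H_\eta$ belongs to $N_\eta$. There $\Omega$ has
cofinality $\gk_\eta^+$, so the range is included in some $H_{\eta'}$. This
gives Replacement.

A countable sequence $(a_k)$ of ordinals of $W$ is bounded by some $\gk_\eta$.
By Lemma~\ref{switch}(1) it has the form $(\val_\eta(j_{0\eta}(t_k)))$ for a
sequence $(t_k)\in V$. So it lies in $N_\eta$, and hence in $W$. Since each
$H_\eta$ is well-orderable in $W$, the model $W$ is closed under countable
sequences. Property (1) holds because $W$ and $V[D_0]$ have the same subsets of
$\gk_0$. For (2), the function $b$ of Lemma~\ref{iteration} belongs to
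$M_\gamma[D_\gamma]$, and hence to $W$.
\end{proof}

In particular, let $f\in W$ be an integer-valued function on a subset of
$\gk_\eta$ or of $\gk_\eta\times\gk_\eta$. There is a family
$\tau=(\varphi_{y,m})\in M_\eta\cap W$ such that $f(y)=m$ exactly when
$D_\eta\models\varphi_{y,m}$. We call $\tau$ a {\em term} for $f$ at $\eta$.
For an arbitrary set $D$ of ordinals, let $\tau[D](y)$ be the unique $m$ such
that $D\models\varphi_{y,m}$, or $0$ if there is no unique such $m$. This
operation is absolute.

\subsection*{The two principles}

\begin{lemma}\label{gaps}
$W$ satisfies (3) of Lemma~\ref{main}.
\end{lemma}

\begin{proof}
Let $A$, $(h_e:e\in K)$ and $\Sigma$ be given in $W$. We may assume that $K$
and the underlying set of $A$ are subsets of the relevant cardinal $\gl$.

For $\Delta(\aleph_0,\aleph_1)$, recall that the subsets of $\omega_1$ in $W$
are those of a model obtained by adding $\aleph_2$ Cohen reals to the
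$\oP'$-extension of $V_0$. For $\Delta(\aleph_2,\gk_0)$, the subsets of $\gk_0$
in $W$ are those of $V[D_0]$. In either case the chain condition lets us write
the model as $N^-[c]$, where the given objects lie in $N^-$ and $c\se K$ is
generic for a poset of partial functions of cardinality less than $\rho$. Each
$c\sd\sigma$ with $\sigma\in\Sigma$ is also generic. Let $\dot f$ be a name for
a function $A\to\Z$ whose value by $c$ lifts $\sum_{e\in c}h_e$, and let
$f_\sigma$ be its value by $c\sd\sigma$. For $d_0$ take the domain of a
condition in $c$ forcing that $\dot f$ is such a lifting. The pair $(s,y)$ is
protected by the domain of a condition in $c\sd s$ which decides $\dot f(y)$.

Now let $(\rho,\gl)$ be $(\gk_\eta^+,\gk_\eta^+)$ or
$(\gk_\eta^{++},\gk_{\eta+1})$. Working in $N_\eta$, choose for each
$\sigma\in\Sigma$ a switch $r_\sigma$ at $\eta$ with effect
$\{\eta\}\times\sigma$. In the first case $|\Sigma|\leq\gk_\eta^+$, so all the
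$r_\sigma$ have values in one $\Lambda_\xi$ with $\xi<\gk_\eta^{++}$. In the
second case let $\xi=\gk_\eta^{++}$.

By Lemma~\ref{model}, the given objects lie in the model $\widetilde N_\eta$ of
(\ref{tilde}). Their names over $M_{\eta+1}$ involve at most $\gk_{\eta+1}$
coordinates. So there is $\zeta<\gk_{\eta+1}^{++}$ such that they lie in the
model $N^-$ obtained by omitting the column
$\Gamma=G'(\ell_\eta,\xi,\zeta,\cdot)$. Thus
$\widetilde N_\eta=N^-[\Gamma]$, and the conditions for $\Gamma$ belong to $W$
and have cardinality less than $\rho$ there. Let
$c=\{e\in K:c_\eta(\xi,\zeta,e)=1\}$. Let $\tau$ be a term at $\eta+1$ for a
lifting in $W$ of $\sum_{e\in c}h_e$. Obtain $D^\sigma$ from $D_{\eta+1}$ by
changing the bits $c_\eta(\xi,\zeta,e)$ for $e\in\sigma$, and let $f_\sigma$ be
the restriction of $\tau[D^\sigma]$ to $A$. The family $(f_\sigma)$ belongs to
$W$.

Any true statement about $D_{\eta+1}$ with parameters in $N^-$ is forced over
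$N^-$ by a condition $q\se\Gamma$. Suppose $\sigma\in\Sigma$ is disjoint from
the domain of $q$. Let $r$ be $r_\sigma(\ell_\eta,\cdot)$, changed to zero on
that domain. Then $r\in M_{\eta+1}$, since $r$ has at most $\gk_\eta$ non-zero
entries. So $\Gamma+r$ is generic over $N^-$ and extends $q$. It produces
$D^\sigma$ in place of $D_{\eta+1}$, so the statement is true of $D^\sigma$.

Applying this to the statement that $\tau$ gives a lifting of
$\sum_{e\in c}h_e$, with $c$ read off from $D_{\eta+1}$, we get $d_0$. Applying
it to the statement which specifies $\tau[D^s](y)$, we get a set protecting
$(s,y)$.
\end{proof}

For the last lemma we have to change bits at cofinally many stages at once. We
do this by changing $G_\beta$ at one early stage $\beta$ and running the rest
of the construction again.

\begin{lemma}\label{limits}
$W$ satisfies (4) of Lemma~\ref{main}.
\end{lemma}

\begin{proof}
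Let $\gamma$, $A$, $I$ and $\Sigma$ be as in $\Delta^*(\gamma)$. Identify each
element of $A$ with its sequence of digits, and fix an enumeration
$(x^\alpha:\alpha<\gk_\gamma^+)$ of $A$ in $W$. Let $\eta_0<\eta_1<\cdots$ be
cofinal in $\gamma$, and put
$X_n=\{x^\alpha:\alpha\in\ran j_{\eta_n\gamma}\}$. The sets $X_n$ increase and
their union is $A$. Also $X_n$ belongs to $N_{\eta_n}$ and has cardinality
$\gk_{\eta_n}^+$ there.

For $\xi<\gk^{++}$ and $\beta\leq\gamma$ write $\xi_\beta=j_{0\beta}(\xi)$. Let
$\Gamma_\beta(\ell,e)=G_\beta(\ell,\xi_\beta,0,e)$ for $\ell\geq\ell_\beta$,
and let $N_\beta^-$ be the extension of $M_\beta$ by $D_\beta$ and the rest of
$G_\beta$. By the remark after Lemma~\ref{generic},
$N_\beta=N_\beta^-[\Gamma_\beta]$ is a generic extension. Call a subset of
$K_\gamma$ {\em $\beta$-allowed} if it is the effect of a switch at $\beta$
with values in $\Lambda_{\xi_\beta}$. We choose $\xi$ so large that for
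every~$n$:
\begin{enumerate}
\item[(a)] $X_n\in N_{\eta_n}^-$;
\item[(b)] if $x\in X_n$, each subset of $\supp(x)$ with no points below level
$\eta_n$ is $\eta_n$-allowed.
\end{enumerate}
To see that this is possible, fix $\beta=\eta_n$. Over the extension of
$M_\beta$ by the wide part of $G_\beta$, the model $N_\beta$ is obtained by the
narrow part followed by a $\gk_\beta^+$-c.c.\ forcing, and the latter depends
only on the slices below $\ell_\beta$. This iteration is $\gk_\beta^{++}$-c.c.
So $X_n$ has a name which involves at most $\gk_\beta^+$ narrow coordinates in
the slices from $\ell_\beta$ on. Hence (a) holds once $\xi_\beta$ is large
enough. The same is true of (b) by Lemma~\ref{switch}, since in $N_\beta$ only
$\gk_\beta^+$ sets are concerned. Finally, $j_{0\beta}$ maps $\gk^{++}$
cofinally into $\gk_\beta^{++}$, and there are only countably many $n$.

Since $\xi_\eta=T_{\eta\gamma}(\xi_\gamma)$, the set
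$c=\{(\eta,e)\in I:c_\eta(\xi_\eta,0,e)=1\}$ belongs to $W$. Its characteristic
function determines a homomorphism $A\to\Z/p\Z$, which has a lifting in $W$.
Let $\tau$ be a term at $\gamma$ for the restriction of this lifting to $I$.
For $\sigma\se K_\gamma$, obtain $D^\sigma$ from $D_\gamma$ by changing the
bits $c_\eta(\xi_\eta,0,e)$ for $(\eta,e)\in\sigma$. Let $f_\sigma$ be the
restriction of $\tau[D^\sigma]$ to $I$. Then
$(f_\sigma:\sigma\in\Sigma)\in W$.

\medskip\noindent
{\em Claim. Let $\beta<\gamma$, and consider a statement about $D_\gamma$ which
has parameters in $N_\beta^-$ and is true in $N_\beta$. There is a slalom
$d\in W$ such that the statement is true of $D^\sigma$ for every
$\beta$-allowed $\sigma$ disjoint from $d$.}

\smallskip
The set $D_\gamma$ is defined in $N_\beta$ from $\Gamma_\beta$ and parameters
in $N^-_\beta$. So some condition $q\se\Gamma_\beta$ forces the statement. Its
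domain $Z$ has cardinality at most $\gk_\beta$ in $M_\beta$. Choose
$v\colon\gk_\beta\to\gk_\beta^{++}$ and
$w\colon\gk_\beta\times\gk_\beta\to\gk_\beta$ in $M_\beta$ such that each
$(\ell,e)\in Z$ satisfies $e=i_\ell(w)(\alpha,v(\alpha))$ for some
$\alpha<\gk_\beta$. By elementarity, if $\beta\leq\eta<\gamma$ and
$(\ell_\eta,e)\in j_{\beta\eta}(Z)$, then for some $\alpha<\gk_\eta$
\[
e=j_{\beta,\eta+1}(w)\bigl(\alpha,j_{\beta\eta}(v)(\alpha)\bigr)
=j_{\beta\gamma}(w)\bigl(\alpha,T_{\eta\gamma}(j_{\beta\gamma}(v)(\alpha))\bigr).
\]
Let $d$ be the set of $(\eta,e)\in K_\gamma$ such that $e$ equals the last
expression for some $\alpha<\gk_\eta$. This is a slalom in $N_\gamma$, and
hence in $W$.

Suppose that $\sigma\se K_\gamma\setminus d$ is the effect of a switch $r$ at
$\beta$ with values in $\Lambda_{\xi_\beta}$. Changing $r$ to zero on $Z$ does
not alter its effect, so assume this has been done. Then $\Gamma_\beta+r$ is
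generic over $N_\beta^-$ and extends $q$. Run the construction from stage
$\beta$ with $\Gamma_\beta+r$ in place of $\Gamma_\beta$. By (\ref{push}), the
only change in $G_\eta$ is that $j_{\beta\eta}(r)$ is added at the coordinates
$(\ell,\xi_\eta,0,e)$. The iteration, the maps $T$ and therefore the maps
$\pi_\eta$ are unchanged. So at stage $\gamma$ the construction produces
exactly $D^\sigma$. This proves the claim.

\medskip
For each $n$, apply the claim at $\eta_n$ to the following statement: for all
$x\in X_n$, the function $\tau[D_\gamma]$ is congruent modulo $p$ on $\supp(x)$
to $(\eta,e)\mapsto c_\eta(\xi_\eta,0,e)$, and
$\sum_mp^m\tau[D_\gamma](x_m)$ is an integer. Its parameters lie in
$N^-_{\eta_n}$ by (a). Let $d_0$ be the union of the resulting slaloms,
intersected with $I$. Since $W$ is closed under countable sequences, $d_0$ is a
slalom in $W$. By (b), the last sentence of $\Delta^*(\gamma)$ holds for
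$x\in X_n$ with $\beta=\eta_n$.

It remains to prove continuity. Fix a finite $s\se I$ and $y\in I$. For
$\beta<\gamma$, consider the function $s'\mapsto f_{s\sd s'}(y)$ on the finite
subsets $s'$ of $I$ below level $\beta$. It is coded by a subset of $\gk_\beta$
in $W$, so by Lemma~\ref{model} it lies in $M_\beta[D_\beta]\se N_\beta^-$. We
can therefore apply the claim to the statement which specifies all of its
values. This gives a slalom $d^\beta\in W$ such that
\begin{equation}\label{stable}
f_{s\sd s'\sd\sigma}(y)=f_{s\sd s'}(y)\quad
\text{for all finite $s'\se I$ below level $\beta$,}
\end{equation}
whenever $\sigma$ is $\beta$-allowed and disjoint from $d^\beta$.

Finite subsets of level $\beta$ are $\beta$-allowed. So $W$ satisfies that for
each $\beta<\gamma$ there is a set $Z_\beta$ of at most $\gk_\beta$ points on
level $\beta$ such that (\ref{stable}) holds for all finite subsets $\sigma$ of
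that level which are disjoint from $Z_\beta$. Choose $(Z_\beta:\beta<\gamma)$
in $W$ and put
\[
d=I\cap\Bigl(\bigcup_{\beta<\gamma}Z_\beta\cup\bigcup_{n<\omega}d^{\eta_n}\Bigr).
\]
This is a slalom in $W$. Let $\sigma\in\Sigma$ be disjoint from $d$. For large
$n$, the part of $\sigma$ from level $\eta_n$ on is included in the support of
an element of $X_n$. By (b) and (\ref{stable}), deleting this part does not
change $f_{s\sd\sigma}(y)$. As $\sigma$ is thin, what is left is finite. By the
choice of the $Z_\beta$, we can delete it one level at a time, from the top
down, again without changing the value. Hence $f_{s\sd\sigma}(y)=f_s(y)$, and
$d$ protects $(s,y)$.
\end{proof}

Lemmas \ref{model}, \ref{gaps} and \ref{limits} together prove
Lemma~\ref{main}, and so complete the proof of Theorem~\ref{thm}.

\end{document}
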